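# Distributions of qubit energy-relaxation times that are reproducible under reshuffling of strongly coupled defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadband SWAP spectroscopy yields a distribution of qubit quality factors $Q$ that repeats from sweep to sweep, but shifts when a thermal cycle rearranges the few strongly coupled two-level systems (TLSs). Here we show theoretically that this shift can be removed by counting the points of the same sweep with signed weights. The weights have a closed form and require the locations and extents of the strong resonances, but no fit to their line shapes. Under an analyticity condition, which we verify for Lorentzian TLSs on a smooth bath, the reweighted distribution converges to that of the bath alone, with explicit error bounds. Its error falls as $n^{-(1-\mu)/2}$ for $n$ independent points, where $\mu$ measures the share of the band taken by the resonances. We prove that no analysis has a better exponent under the same condition, and that masking the resonances always leaves a bias. In a model matched to published data, the error of one sweep falls from 0.12 to at most 0.031. These results extend broadband $Q$ characterization to cooldowns with unrelated strongly coupled TLSs.

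---

Comparing fabrication processes for superconducting qubits requires a measure of energy relaxation that gives the same answer in every cooldown. The relaxation time $T_1$ at one frequency does not, because TLS defects drift in frequency [1,2] and rearrange on warming [3]. Averaging over the qubit frequency $f_{01}$ [4–6] or over an applied electric field [7] reduces this variation. Recently, Minguzzi *et al.* [8] pooled $Q=2\pi f_{01}T_1$ from 3,000 frequencies spanning 2.7 GHz into a cumulative distribution function (CDF). Repeats within a thermal cycle agreed to a Kolmogorov-Smirnov (KS) distance of 0.03. Between two cycles with different strongly coupled TLSs, however, the distance was 0.13. The medians of four cycles spread by 24%, more than the 10% difference reported between two dies.

The difficulty is that a strongly coupled TLS adds loss across the whole band, through wings that decay as the inverse square of the detuning [9]. A stricter fit-quality cut, discarding up to 30% of the points, lowered the distance in Ref. [8] only to 0.06. Fits to Lorentzians plus a constant [2,10,11] isolate a background rate, but they rely on the line shape, and we know of no error bound for the distribution they leave behind. In this work, we construct a CDF from which the wings cancel, bound its error for any arrangement of the strong resonances, and show that its rate of convergence is optimal. The results are analytical, and we report no measurements or simulations.

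Our starting point is that the probability of measuring $Q\le q$ is an analytic function of frequency away from the resonances. Its value at infinite detuning is the CDF of the bath. We extract that value with the exponential weighting of Carleman, Goluzin and Krylov [12], using signed weights as in zero-noise extrapolation [13]. Power-law errors with exponents set by harmonic measure are known in analytic continuation [14] and in other estimation problems [15]. What we add is the reduction of TLS reshuffling to such a problem and its explicit solution for a swept band.

We rescale the band to $-1\le\xi\le1$ and divide it into $n$ equal cells, with $Q_j$ measured at the center $\xi_j$ of cell $j$. In the complex frequency plane, we cover the strong resonances by $K$ disjoint discs with real centers $c_i$ and radii $\rho_i$, each overlapping the band, and write $\rho=\sum_i\rho_i$. Cells inside the discs are discarded, and nothing is assumed about the decay there. The remaining cells form a set $E$. We make two assumptions.

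**(A)** For each $q$, the probability $\Pr(Q_j\le q)$ is described by a function $\Psi_q(z)$ that is analytic outside the discs, including at infinity, is real on the real axis, and obeys

$$
|\Psi_q(z)-\tfrac12|\le M,\qquad \Psi_q(\infty)=F(q). \tag{1}
$$

Here $F$ is the CDF in the absence of the strong resonances. Any mismatch is measured by

$$
\eta=\sup_q\ \frac12\sum_{j}\int_{\text{cell }j}\big|\Pr(Q_j\le q)-\Psi_q(\xi)\big|\,d\xi , \tag{2}
$$

where the sum runs over the retained cells.

**(B)** Any set of points spaced by at least $m$ steps is independent, and the discs are chosen independently of the retained values.

Condition (A) holds for the standard loss model $1/Q=x+s(\xi)$, in which $x$ is the random loss of the bath and

$$
s(\xi)=\sum_{i=1}^K\frac{a_i}{(\xi-c_i)^2+\gamma_i^2}. \tag{3}
$$

Suppose that $x$ has a frequency-independent law containing a Gaussian component of width $\sigma$, with an arbitrary and possibly heavy-tailed remainder. Then, for any $\tau>0$, Eq. (1) holds with

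$$
\rho_i^2\ge\gamma_i^2+\frac{K|a_i|}{\tau\sigma},\qquad M=\tfrac12e^{\tau^2/2}, \tag{4}
$$

and $\eta$ contains only a grid error of order $(\ln n)/n$. This remains true for any measurement noise or fitting bias that depends only on the true loss (see Sec. S3 of the Supplemental Material).

We now define the reweighted CDF. For a parameter $\lambda\ge0$, set

$$
\hat F(q)=\frac12+\sum_jW_j\Big(\mathbf 1[Q_j\le q]-\frac12\Big),\qquad W_j=\int_{\text{cell }j}w(\xi)\,d\xi, \tag{5}
$$

$$
w(\xi)=\frac2\pi\,e^{\lambda\mu}\sin\Big[\arccos\xi+\lambda\sum_i\varphi_i(\xi)\Big]. \tag{6}
$$

Each disc contributes a phase $\varphi_i$ and a term of the exponent $\mu=\sum_i\mu_i$:

$$
\varphi_i=\frac4\pi\,\mathrm{sgn}(u)\,\mathrm{artanh}\sqrt{\frac{(u-\alpha_+)(u+\alpha_-)}{(1-\alpha_+u)(1+\alpha_-u)}},\qquad
\mu_i=\frac4\pi\arctan\sqrt{\alpha_+\alpha_-}, \tag{7}
$$

where $u=\rho_i/(\xi-c_i)$ and $\alpha_\pm=\rho_i/\max(\rho_i,\,1\mp c_i)$. For a small disc at the center of the band, $\mu_i\approx4\rho_i/\pi$. The weight oscillates near each resonance, and its negative lobes cancel the wings that its positive part collects farther away.

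Our main result, proved in Secs. S1 and S2, is the following. Under (A) and (B), for every $q$, the bias of $\hat F(q)$ is at most $b$ and its standard deviation is at most $v/2$, where

$$
b=2M\rho\,e^{-\lambda(1-\mu)}+\frac4\pi\,\eta\,e^{\lambda\mu}, \tag{8}
$$

$$
v^2=m\sum_jW_j^2\le\frac mn\,e^{2\lambda\mu}\Big(\frac{32}{3\pi^2}+\frac{4\rho}{\pi}e^{-2\lambda}\Big). \tag{9}
$$

Moreover, for all $t>0$,

$$
\begin{aligned}
\Pr\big[\,|\hat F(q)-F(q)|>b+tv\,\big]&\le2e^{-2t^2},\\
\Pr\big[\,\sup\nolimits_q|\hat F(q)-F(q)|>b+(2\sqrt2+t)v\,\big]&\le e^{-2t^2}.
\end{aligned} \tag{10}
$$

Consider two thermal cycles with the same bath statistics and unrelated strong resonances, each analyzed with its own discs. Both reweighted CDFs estimate the same $F$, so their KS distance is bounded by the sum of their errors in Eq. (10). A larger distance is evidence that the baths differ, which gives a test between dies that allows for reshuffling.

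The pooled CDF of a device with no strong resonances has $v^2=m/n$. For small $\mu$, Eqs. (8) and (9) therefore trade a factor $e^{-\lambda(1-\mu)}$ in bias for only about $1.04\,e^{\lambda\mu}$ in noise. Choosing $e^{-\lambda}=\sqrt{m/n}+\eta$ gives

$$
\sup_q|\hat F(q)-F(q)|=O\Big[\big(\sqrt{m/n}+\eta\big)^{1-\mu}\Big] \tag{11}
$$

in probability. Since $\tau$ in Eq. (4) is arbitrary, the radii of in-band Lorentzians can be brought as close as desired to their linewidths. However large the amplitudes $a_i$ are, they need then affect only the prefactor. Averaging $L$ sweeps with independent baths replaces $n$ by $nL$ in the noise term.

Two further results, proved in Sec. S4, limit what other analyses can achieve. First, let $G$ be the continuous CDF of $x$, and let $s_{\min}>0$ be the smallest value of $s$ in the band. Any nonnegative normalized weights chosen independently of the bath have a bias of at least

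$$
G(1/q)-G(1/q-s_{\min}), \tag{12}
$$

however many points are collected. This covers the pooled CDF and every mask or window applied to it.

Second, the exponent is optimal. Regard the band and the discs as one charged conductor in two dimensions, and let $\mu_*<1$ be the fraction of its charge that sits on the discs. Then $\mu_*\le\mu$, with equality for one disc, and weights built from this electrostatic problem attain Eqs. (8)–(11) with $\mu_*$ in place of $\mu$. Conversely, take any estimator based on $n$ independent measurements, even at adaptively chosen frequencies. There is a family $\Psi_q$ obeying Eq. (1) with $M=1/2$, and describing the retained frequencies exactly, for which its error is at least

$$
\tfrac18\,n^{-(1-\mu_*)/2} \tag{13}
$$

with probability at least $1/4$. A better exponent thus requires more knowledge of the line shape than (A) provides.

To indicate the size of these effects, we evaluate them for a model matched to Ref. [8] (Table I and Sec. S5). We take a Gaussian bath with $n=3{,}000$ and $m=2$, which corresponds to the reported distance of 0.03 between repeats. One narrow TLS at the center of the band, with a wing equal to $\sigma$ at about 200 MHz detuning, shifts the pooled CDF by 0.12, close to the reported 0.13. Reweighting bounds the total error of one sweep by 0.031.

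**TABLE I.** Errors of the CDF at the bath median in the model of Sec. S5. The totals add the bias and $v/(2\sqrt L)$ in quadrature. The bounds for the reweighted CDF hold at every $q$.

| Analysis | Bias | $v/2$ | Total, $L=1$ | Total, $L=100$ |
|---|---|---|---|---|
| Pooled, no strong TLS | 0 | 0.013 | 0.013 | 0.0013 |
| Pooled | 0.12 | 0.013 | 0.12 | 0.12 |
| Central half masked | 0.018 | 0.018 | 0.026 | 0.018 |
| Any mask | ≥ 0.0089 | – | ≥ 0.0089 | ≥ 0.0089 |
| Reweighted, $\lambda=4$ | ≤ 0.011 | ≤ 0.029 | ≤ 0.031 | ≤ 0.011 |
| Reweighted, $\lambda=6$ | ≤ 0.0033 | ≤ 0.042 | ≤ 0.042 | ≤ 0.0053 |
| Wing subtracted to 4%, reweighted, $\lambda=4$ | ≤ 0.0016 | ≤ 0.016 | ≤ 0.016 | ≤ 0.0023 |

For a single sweep of this ideal line shape, a wide mask does slightly better than our worst-case bound. Its bias does not average away over a wafer, however, and at $L=100$ reweighting beats every possible mask. The weights can also be applied after subtracting a fitted wing, which shrinks the discs and brings the noise within about 20% of the value with no strong TLS. A mask also benefits from such a fit, but Eq. (8) continues to hold when the residual has an unknown analytic shape.

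In conclusion, the reshuffling of strongly coupled TLSs need not limit the reproducibility of a broadband $Q$ distribution. Under (A) and (B), signed weights recover the distribution of the bath with explicit confidence bounds and at the optimal rate. They require no change to the pulse sequence.

Condition (A) remains to be tested on devices, and the sweeps of Ref. [8] would suffice. We predict that cycles with different strong resonances agree within Eq. (10) once reweighted, and that $\hat F$ is stable as $\lambda$ and the radii are increased. Overlooked resonances and any frequency dependence of the bath enter $\eta$ and set the final accuracy. By construction, $F$ omits the strong TLSs, which still matter for a processor. Their frequencies and couplings [16], or their density [17], should be reported alongside it.

---

# Supplemental Material

## S1. The weighting function

Enlarging a disc preserves Eq. (1). We therefore merge overlapping discs and extend any out-of-band disc until it overlaps a band edge. We also enlarge the discs so that their edges inside the band fall on cell boundaries and no circle passes through $\pm1$. We assume that $E$ is not empty.

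Let $\Omega$ be the Riemann sphere with the band and the discs removed. The removed set is connected, so $\Omega$ is simply connected. We call a function $A$ *admissible* if:

- it is analytic on $\Omega$, with $A(\bar z)=\overline{A(z)}$ and $\mathrm{Re}\,A\ge0$;
- it has continuous boundary values from the upper half-plane, except at finitely many points;
- these values satisfy $\mathrm{Re}\,A=0$ on $E$ and $\mathrm{Re}\,A\ge1$ on the circles.

We write $\mu=A(\infty)$ and $A(\xi+i0)=i\varphi(\xi)$ on $E$.

*Closed form.* For disc $i$, the map $u=\rho_i/(z-c_i)$ sends the exterior of the disc to $|u|<1$ and infinity to $0$. It sends the rest of the band to the slits $[\alpha_+,1)$ and $(-1,-\alpha_-]$, a slit being absent when its $\alpha$ equals 1. Define

$$
R(u)=\frac{\alpha_+-u}{1-\alpha_+u}\cdot\frac{\alpha_-+u}{1+\alpha_-u},\qquad A_i=\frac4\pi\arctan\sqrt{R}. \tag{S1}
$$

Each factor of $R$ is an automorphism of the unit disc, or equals 1 if its slit is absent. Hence $R$ takes each value in the unit disc as many times as there are slits. Along each slit $R$ runs from $0$ to $-1$, so it takes the values in $(-1,0]$ once per slit and nowhere else.

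Off the slits, the principal root $\sqrt R$ is therefore analytic and lies in the right half of the unit disc. The arctangent maps this half-disc into the strip $0<\mathrm{Re}<\pi/4$, its diameter to $\mathrm{Re}=0$, and its arc to $\mathrm{Re}=\pi/4$. Thus $\mathrm{Re}\,A_i$ lies between 0 and 1, vanishes on $E$, and equals 1 on circle $i$. The sum $A=\sum_iA_i$ is admissible, and $A_i(\infty)=\mu_i$.

To fix the signs, note that $z=\xi+i0$ gives $\mathrm{Im}\,u<0$. Since $R$ decreases with $u$ on the right slit and increases on the left one, $\sqrt R=i\,\mathrm{sgn}(u)\sqrt{-R}$. Then $\arctan(iy)=i\,\mathrm{artanh}\,y$ gives Eq. (7).

*Optimal form.* Let $U$ be the bounded harmonic function on $\Omega$ that equals 1 on the circles and 0 on $E$. Its value $\mu_*=U(\infty)$ is the harmonic measure of the circles seen from infinity, which equals their share of the equilibrium charge [18]. Because $\Omega$ is simply connected, $U=\mathrm{Re}\,A_*$ for a unique analytic $A_*$ that is real at infinity. Uniqueness gives the conjugation symmetry, and Schwarz reflection gives continuous boundary values on the open segments and arcs. So $A_*$ is admissible. The maximum principle gives $0<U<1$ and $U\le\sum_i\mathrm{Re}\,A_i$, with equality for $K=1$.

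## S2. Bias and fluctuations of the reweighted distribution

For any admissible $A$, define

$$
H(z)=2\zeta(z)\,e^{\lambda[\mu-A(z)]},\qquad \zeta(z)=z-\sqrt{z^2-1}, \tag{S2}
$$

on the branch with $|\zeta|\le1$. Then $H=1/z+O(z^{-2})$ at infinity, and $H$ is real on the real axis outside the band and the discs. Its modulus obeys

$$
|H|\le2|\zeta|e^{\lambda\mu}\ \text{ on }\Omega,\qquad |H|\le2e^{-\lambda(1-\mu)}\ \text{ on the circles}. \tag{S3}
$$

On $E$ we have $\zeta(\xi+i0)=e^{-i\arccos\xi}$. Hence $w=-\mathrm{Im}\,H(\xi+i0)/\pi$ is the weight of Eq. (6), with $\varphi=\sum_i\varphi_i$ for the closed form.

*Bias.* Let $h=\Psi_q-\frac12$. Integrate $Hh$ along the upper side of the real axis, passing over each disc on its upper semicircle $C_i$, and close the contour with a large semicircle. The large semicircle contributes $i\pi h(\infty)$ in the limit. The finitely many exceptional points contribute nothing, because $Hh$ is bounded. If $h$ is not continuous up to the circles, we use slightly larger ones and pass to the limit in the bound below.

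On the real part of the contour, $Hh$ is real except on $E$. The imaginary part of Cauchy's theorem is therefore

$$
\int_Ewh\,d\xi=h(\infty)+\frac1\pi\,\mathrm{Im}\sum_i\int_{C_i}Hh\,dz. \tag{S4}
$$

The arcs have total length $\pi\rho$, so the last term is at most $2M\rho\,e^{-\lambda(1-\mu)}$ in magnitude. By Eq. (2) and $|w|\le(2/\pi)e^{\lambda\mu}$, the mean of $\hat F(q)-\frac12$ differs from the left side of Eq. (S4) by at most $(4/\pi)\eta e^{\lambda\mu}$. Since $h(\infty)=F(q)-\frac12$, Eq. (8) follows.

*Size of the weights.* Let $X$ be the real axis outside the discs. As $H^2=O(z^{-2})$, the same contour gives $\int_XH^2d\xi=-\sum_i\int_{C_i}H^2dz$. Using $(\mathrm{Im}\,H)^2=\frac12(|H|^2-\mathrm{Re}\,H^2)$ and Eq. (S3),

$$
\pi^2\int_Ew^2d\xi\le2e^{2\lambda\mu}\int_{-\infty}^{\infty}|\zeta|^2d\xi+2\pi\rho\,e^{-2\lambda(1-\mu)}. \tag{S5}
$$

The band contributes 2 to the integral of $|\zeta|^2$. Its exterior contributes $2\int_0^\infty e^{-2y}\sinh y\,dy=2/3$. The Cauchy-Schwarz inequality on each cell gives $\sum_jW_j^2\le(2/n)\int_Ew^2d\xi$, which yields Eq. (9).

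*Fluctuations at one $q$.* Following Ref. [19], split the indices into residue classes $r$ modulo $m$. Write $\hat F-\langle\hat F\rangle=\sum_rZ_r$ and $v_r^2=\sum_{j\in r}W_j^2$, so that $\sum_rv_r\le v$. By (B), each $Z_r(q)$ is a sum of independent centered terms with ranges $|W_j|$. Its standard deviation is at most $v_r/2$, so that of $\hat F(q)$ is at most $v/2$.

Hoeffding's lemma gives $\langle e^{\theta Z_r}\rangle\le e^{\theta^2v_r^2/8}$. Hölder's inequality with exponents $(\sum_kv_k)/v_r$ then gives

$$
\big\langle e^{\theta\sum_rZ_r}\big\rangle\le e^{\theta^2v^2/8}. \tag{S6}
$$

Markov's inequality at $\theta=\pm4t/v$ proves the first line of Eq. (10).

*Fluctuations over all $q$.* Let $S_r=\sup_q|Z_r(q)|$. Symmetrization [20] with independent random signs $\epsilon_j$ gives

$$
\langle S_r\rangle\le2\Big\langle\sup_q\Big|\sum_{j\in r}\epsilon_jW_j\mathbf 1[Q_j\le q]\Big|\Big\rangle .
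$$

For fixed data sorted by $Q_j$, the supremum is at most the largest absolute partial sum of the $\epsilon_jW_j$. By Lévy's inequality [20], this exceeds any level with at most twice the probability that the full sum does in absolute value. Its mean square is thus at most $2v_r^2$, and $\langle S_r\rangle\le2\sqrt2\,v_r$.

Changing one $Q_j$ changes $S_r$ by at most $|W_j|$. The bounded-differences inequality [21] therefore gives $\langle e^{\theta(S_r-\langle S_r\rangle)}\rangle\le e^{\theta^2v_r^2/8}$. The same Hölder and Markov steps prove the second line of Eq. (10). The constant $2\sqrt2$ is conservative, so at $n=3{,}000$ the first line is the more useful one.

*Practical variants.* If the discs are selected from the data among $J$ predefined candidates, a union bound multiplies the probabilities in Eq. (10) by $J$, provided the selected candidate satisfies (A). The standard-deviation bound also holds without independence, whenever the covariance matrix of the indicators has no eigenvalue above $m/4$.

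Finally, $\hat F$ need not be monotone. One may replace it by $\frac12[\sup_{q'\le q}\hat F(q')+\inf_{q'\ge q}\hat F(q')]$, clipped to $[0,1]$. Since $F$ is monotone, this does not increase the largest error, and it allows quantiles to be read off.

## S3. Checking the analyticity condition for TLS loss

Let the bath loss be $x=x'+\sigma N$, with $N$ standard normal and $x'$ arbitrary and independent of $N$. Let $\kappa_q(y)\in[0,1]$ be the probability that the measurement returns $Q\le q$ when the true loss is $y$. This includes noise, fitting bias and any fixed rule for assigning values to failed fits. With $p_\sigma$ the Gaussian density, $\Pr(Q_j\le q)=\Psi_q(\xi_j)$ for

$$
\Psi_q(z)=\Big\langle\int\kappa_q(y)\,p_\sigma\big(y-x'-s(z)\big)\,dy\Big\rangle_{x'} . \tag{S7}
$$

For complex $a$, we have $\int p_\sigma(y-a)\,dy=1$ and $\int|p_\sigma(y-a)|\,dy=e^{(\mathrm{Im}\,a)^2/2\sigma^2}$. The right side of Eq. (S7) is therefore an entire function of $s$. Since $|\kappa_q-\frac12|\le\frac12$,

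$$
|\Psi_q(z)-\tfrac12|\le\tfrac12\,e^{[\mathrm{Im}\,s(z)]^2/2\sigma^2}. \tag{S8}
$$

Equation (1) thus holds with $M=\frac12e^{\tau^2/2}$ for any wing $s$ that is analytic outside the discs, real on the real axis, zero at infinity, and obeys $|\mathrm{Im}\,s|\le\tau\sigma$. For Eq. (3), we use $|(z-c_i)^2+\gamma_i^2|\ge|z-c_i|^2-\gamma_i^2$. The radii of Eq. (4) then bound each term by $\tau\sigma/K$, as required.

If the measurement noise is additive and frequency independent, it can be absorbed into $x$. The same argument then applies after subtracting an independently fitted wing $\tilde s$, with $s-\tilde s$ in place of $s$. In that case the Gaussian component can also be supplied by adding Gaussian noise to the measured losses. The result then holds for any stationary bath law, with $F$ its smoothed CDF.

*Grid error.* The cells have width $\delta=2/n$. If $V$ bounds the total variation of $\Psi_q$ on $E$, then $\eta\le\delta V/4=V/(2n)$.

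More generally, on a cell at distance $k\delta$ from the nearest disc, Cauchy's estimate gives $|\Psi_q'|\le M/(k\delta)$. The integral in Eq. (2) is then at most $M\delta/(4k)$ for $k\ge1$, and at most $2M\delta$ for $k=0$. At most $2K$ cells share each $k$, so

$$
\eta\le KM(9+\ln n)/(2n). \tag{S9}
$$

*Model error.* An unmodeled real loss $\Delta s$ changes Eq. (S7) by at most $\min[1,|\Delta s|/(\sigma\sqrt{2\pi})]$, a bound on the total-variation distance between the shifted Gaussians. It adds at most the band average of this quantity to $\eta$.

*Coherent TLSs.* The Lorentzian wing is not restricted to weak coupling. Consider one excitation shared by a qubit and a TLS, with populations $p$ and $p_d$, coherence $\chi$, coupling $g$ and detuning $\Delta$. Markovian damping gives

$$
\dot p=-\Gamma_bp-2g\,\mathrm{Im}\chi,\quad \dot p_d=-\Gamma_dp_d+2g\,\mathrm{Im}\chi,\quad \dot\chi=-(\Gamma_2+i\Delta)\chi+ig(p-p_d).
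$$

For a mode decaying as $e^{-\Gamma t}$, eliminating $\chi$ and $p_d$ yields

$$
\Gamma-\Gamma_b=\frac{2g^2\Gamma_2'}{\Delta^2+\Gamma_2'^2+2g^2\Gamma_2'/\Gamma_d'}, \tag{S10}
$$

where a prime denotes subtraction of $\Gamma$. When $\Gamma\ll\Gamma_d,\Gamma_2$, this is an additive Lorentzian at any $g$. We treat corrections to this limit as model error.

## S4. Limits on masks and on arbitrary analyses

*Nonnegative weights.* In the additive model, $Q_j\le q$ means $x_j+s(\xi_j)\ge1/q$. Hence

$$
\Pr(Q_j\le q)=1-G\big(1/q-s(\xi_j)\big)\ge1-G(1/q-s_{\min}).
$$

Any convex combination obeys the same inequality. Subtracting $F(q)=1-G(1/q)$ gives Eq. (12).

*Arbitrary analyses.* We use Le Cam's two-point method [22], constructing two devices that look alike on $E$ but have different baths. Set $\varepsilon=1/(2\sqrt n)$, choose $\beta>0$ with $\cosh\beta=1/\varepsilon$, and let

$$
h(z)=\varepsilon\cosh[\beta A_*(z)]. \tag{S11}
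$$

Because $0\le\mathrm{Re}\,A_*\le1$, we have $|h|\le1$. On the two sides of $E$, $A_*=\pm i\varphi$, so both boundary values of $h$ equal $\varepsilon\cos\beta\varphi$. By Morera's theorem $h$ is analytic across $E$, and boundedness removes the points $\pm1$.

Thus $h$ is analytic outside the discs, real on the real axis, and at most $\varepsilon$ in magnitude on $E$. At infinity,

$$
h(\infty)=\varepsilon\cosh\beta\mu_*\ge\tfrac12\varepsilon(\cosh\beta)^{\mu_*}=\tfrac12\varepsilon^{1-\mu_*}. \tag{S12}
$$

Fix a continuous CDF $F_0$ with median $q_0$, and define

$$
\Psi_q^\pm(z)=F_0(q)\pm h(z)\min[F_0(q),1-F_0(q)]. \tag{S13}
$$

For real $z$ and at infinity these are CDFs, with densities relative to $F_0$ of $1\pm h$ below $q_0$ and $1\mp h$ above it. Both obey $|\Psi_q^\pm-\frac12|\le\frac12$. Their bath CDFs at $q_0$ are $\frac12\pm\frac12h(\infty)$. Inside the discs, let both devices return samples from $F_0$.

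At any frequency in the band, the Hellinger affinity $\int\sqrt{dP^+dP^-}$ of the two outcome laws is at least $\sqrt{1-\varepsilon^2}$. Integrating out the measurements from last to first, the affinity of the full records is at least $(1-\varepsilon^2)^{n/2}$, even if each frequency depends on earlier outcomes. Total-variation distance is at most $\sqrt{1-\text{affinity}^2}$, which here is at most $\sqrt n\,\varepsilon=\frac12$.

Suppose an estimate at $q_0$ had error below $h(\infty)/2$ with probability above $3/4$ for both devices. The event that it exceeds $\frac12$ would then have probability above $3/4$ for one device and below $1/4$ for the other, a contradiction. So, for one of the devices, the error is at least

$$
\tfrac12h(\infty)\ge\tfrac14(2\sqrt n)^{-(1-\mu_*)}\ge\tfrac18n^{-(1-\mu_*)/2}
$$

with probability at least $1/4$. This proves Eq. (13).

For the same class of devices, Eq. (S9) makes $\eta$ negligible compared with $n^{-1/2}$. Equation (11), with the weights from $A_*$, then matches Eq. (13) up to a constant. The lower bound concerns all devices obeying (A), and does not exclude a faster rate when an exact parametric line shape is known.

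## S5. Evaluating the example

The median KS distance between two independent samples of effective size $n/m$ is $0.83\sqrt{2m/n}$. Equating it to the 0.03 of Ref. [8] at $n=3{,}000$ gives $m\approx2$. We take a Gaussian bath and $s=\sigma\rho^2/\xi^2$ with $\rho=0.15$. These choices match the scale of the published distances and are not a fit to the spectra.

Let $\mathcal N$ be the standard normal CDF. At the bath median, the bias at frequency $\xi$ is $\mathcal N(\rho^2/\xi^2)-\frac12$. Its integral over $0<\xi<\infty$ is

$$
\rho\int_0^\infty y^{-1/2}\,d\mathcal N(y)=\frac{2^{-3/4}\,\Gamma(1/4)}{\sqrt{2\pi}}\,\rho=0.860\rho ,
$$

where $\Gamma$ is the gamma function. The range $\xi>1$ contributes $0.399\rho^2$ to leading order, so the bias of the pooled CDF is 0.12. Keeping only $|\xi|>1/2$ gives $2\times0.399\rho^2=0.018$, with $v^2=2m/n$. Equation (12) gives $\mathcal N(\rho^2)-\frac12>0.0089$ for any mask.

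For the reweighted CDF we take $\tau=1$, so that $M=0.824$ and $\mu=(4/\pi)\arctan0.15=0.190$. Since $\Psi_q$ is monotone on each side of the disc, $V\le2$ and $\eta\le1/n$. Equations (8) and (9) become

$$
b\le0.248\,e^{-0.810\lambda}+4.3\times10^{-4}\,e^{0.190\lambda},\qquad v/2\le0.0135\,e^{0.190\lambda}
$$

for $\lambda\ge4$. Subtracting a wing whose amplitude is correct to 4% reduces the radius to $0.15\sqrt{0.04}=0.03$, and $\mu$ to 0.038. The entries of Table I follow from Eqs. (8) and (9) with unrounded constants.
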